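# A short proof that approximately macroscopically unique states exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huaxin Lin proved that almost commuting self-adjoint contractions have an approximate joint eigenvector at every point of their synthetic spectrum. We give a half-page proof that uses only the functional calculus of one operator and the Weierstrass approximation theorem. The vector is explicit: apply the product of cutoffs that defines the synthetic spectrum to an almost norming vector, and normalize. The same lemma shows that the synthetic spectrum is nonempty, and it leads to Lin's results on convex hulls and on commutators that are small modulo compact operators. A variant gives the explicit commutator bound $\varepsilon^2/(2048\,n^{3/2})$.

## 1. The theorem

Let $T=(T_1,\dots,T_n)$ be a tuple of self-adjoint contractions on a nonzero complex Hilbert space $H$. Call $T$ *$\delta$-commuting* if $\|[T_i,T_j]\|<\delta$ for all $i,j$. For a unit vector $v$, define the expected values and standard deviations
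$$
m_i(v)=\langle T_iv,v\rangle,\qquad \operatorname{sd}_i(v)=\|(T_i-m_i(v))v\|,
$$
and put $m(v)=(m_1(v),\dots,m_n(v))$. Since $(T_i-m_i(v))v\perp v$, we have
$$
\|(T_i-t)v\|^2=\operatorname{sd}_i(v)^2+|m_i(v)-t|^2\qquad(t\in\mathbb R).\tag{1}
$$
Following Mumford, $v$ is called *approximately macroscopically unique* (AMU) if every $\operatorname{sd}_i(v)$ is small. Mumford asked whether small commutators force such states to exist; see [1, §1].

For a continuous function $f:\mathbb R\to[0,1]$ and $y\in\mathbb R^n$, define the ordered product
$$
f_y(T)=f(T_1-y_1)\,f(T_2-y_2)\cdots f(T_n-y_n).
$$

We recall the synthetic spectrum [1, Definition 2.7]. Fix $0<\eta<1$. Let $\theta$ be the continuous function that equals $1$ for $|t|\le 3\eta/4$, equals $0$ for $|t|\ge\eta$, and is linear on the two remaining intervals. Let $D=[-1,1]^n\cap q^{-1}\mathbb Z^n$, where $q$ is the least integer greater than $4\sqrt n/\eta$. Call $x\in D$ *active* if $\|\theta_x(T)\|\ge1-\eta$. The *synthetic spectrum* $s\mathrm{Sp}^\eta(T)$ is the union of the closed Euclidean balls of radius $\eta$ about the active points.

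**Theorem 1** (Lin [1, Theorem 1.4]). *Let $n\in\mathbb N$ and $0<\varepsilon<4$. There is $\delta=\delta(n,\varepsilon)>0$ such that, for every $\delta$-commuting tuple $T$ and every $\lambda\in s\mathrm{Sp}^{\varepsilon/4}(T)$, some unit vector $v$ satisfies*
$$
\|(T_i-\lambda_i)v\|<\varepsilon\qquad(1\le i\le n).
$$
*In particular, by (1), $|m_i(v)-\lambda_i|<\varepsilon$ and $\operatorname{sd}_i(v)<\varepsilon$ for all $i$.*

The range $0<\varepsilon<4$ is the whole range in which $s\mathrm{Sp}^{\varepsilon/4}$ is defined. Lin assumes that $H$ is separable and infinite dimensional. We need neither assumption.

### Previous work

To my knowledge, Lin's is the only proof of Theorem 1 in the literature. It starts from two propositions of [2], which produce almost multiplicative completely positive maps and compare their "near-spectra" with the synthetic spectrum. It then argues by contradiction in a corona algebra [1, Lemmas 3.1–3.3]. That step uses Hausdorff limits of compact sets, Pedersen's double annihilator theorem, real rank zero, and lifting of projections. It gives no value of $\delta$.

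Lin and Wang [3] extend the theorem to unbounded operators by converting them into bounded ones, to which the $C^*$-algebraic methods apply. Liu, Wang, Wang and Xu [4, §3] give elementary estimates in the opposite direction: a state of very small variance makes nearby grid points active.

### What is new

- Section 2 is a complete, direct proof of Theorem 1. It uses none of the tools just listed and no result of [1–4].
- Section 3 uses the same lemma to prove that the synthetic spectrum is nonempty, a fact that [1] imports from [2]. It also derives the other theorems of [1], with a necessary correction to the norm in their convex-hull statements.
- Section 4 shows that one may take $\delta=\varepsilon^2/(2048\,n^{3/2})$ in Theorem 1.

Sections 3 and 4 are not needed for Theorem 1.

The ingredients are familiar. Successive soft spectral cutoffs are a standard way to measure almost commuting observables jointly; compare the discussion of measurement in Hastings [5]. The point here is that the product defining the synthetic spectrum already prepares the required state.

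## 2. Proof of Theorem 1

We use one standard fact.

> **(W)** Given real continuous functions $f,g$ on $[-3,3]$ and $\gamma>0$, there is $\delta>0$ such that $\|[g(A),f(B)]\|<\gamma$ whenever $A,B$ are self-adjoint, $\|A\|,\|B\|\le3$, and $\|[A,B]\|<\delta$.

For polynomials, this follows from the Leibniz rule, which gives $\|[A^k,B^l]\|\le kl\,3^{k+l-2}\|[A,B]\|$. In general, approximate $f$ and $g$ uniformly by polynomials. This changes the commutator by an arbitrarily small amount, uniformly in $A$ and $B$.

**Lemma 2.** *Let $n\in\mathbb N$, $c>0$ and $0<\rho\le1$. Let $f:\mathbb R\to[0,1]$ be continuous and vanish outside $(-\rho,\rho)$. There is $\delta>0$ such that, if $T$ is $\delta$-commuting, $y\in\mathbb R^n$ and $\|f_y(T)\|\ge c$, then some unit vector $v$ satisfies*
$$
\|(T_i-y_i)v\|<2\rho\qquad(1\le i\le n).
$$

*Proof.* Let $g(t)=\operatorname{sgn}(t)\max(|t|-\rho,0)$. Then $g$ is continuous, and
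$$
gf=0,\qquad |t-g(t)|\le\rho .
$$
Take $\delta$ from (W) with $\gamma=c\rho/(2n)$.

Put $S_i=T_i-y_i$, $P_i=f(S_i)$ and $F=P_1\cdots P_n=f_y(T)$. Since $P_i\ne0$, we have $|y_i|\le1+\rho$, so $\|S_i\|\le3$.

In the product $g(S_i)F$, move $g(S_i)$ to the right until it meets $P_i$. Because $g(S_i)P_i=0$, only the commutators remain:
$$
g(S_i)F=\sum_{j<i}P_1\cdots P_{j-1}\,[g(S_i),P_j]\,P_{j+1}\cdots P_n .\tag{2}
$$
Hence $\|g(S_i)F\|<n\gamma=c\rho/2$.

Choose a unit vector $u$ with $\|Fu\|\ge c/2$, and set $v=Fu/\|Fu\|$. Then, for every $i$,
$$
\|S_iv\|\le\|S_i-g(S_i)\|+\frac{\|g(S_i)Fu\|}{\|Fu\|}<\rho+\rho.\qquad\blacksquare
$$

*Proof of Theorem 1.* Put $\eta=\varepsilon/4$, and take $\delta$ from Lemma 2 with $f=\theta$, $\rho=\eta$ and $c=1-\eta$. By definition, $\lambda$ is within $\eta$ of a point $x$ with $\|\theta_x(T)\|\ge1-\eta$. The lemma gives a unit vector $v$ with
$$
\|(T_i-\lambda_i)v\|\le\|(T_i-x_i)v\|+|x_i-\lambda_i|<3\eta<\varepsilon.\qquad\blacksquare
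$$

## 3. Nonemptiness, convex hulls and compact commutators

To answer Mumford's question, one must also know that the synthetic spectrum is nonempty. We prove this together with the remaining results of [1]. Write $|\cdot|_\infty$ for the maximum norm on $\mathbb R^n$.

**Theorem 3.** *Let $n\in\mathbb N$, $0<\eta<1$ and $r>0$. There is $\delta>0$ with the following property. Let $T$ be an $n$-tuple of self-adjoint contractions on $H$, and let $\sigma$ be a unital $*$-representation of $B(H)$ on a nonzero Hilbert space $H'$. Suppose that $A=(\sigma(T_1),\dots,\sigma(T_n))$ is $\delta$-commuting, and put $Z=s\mathrm{Sp}^\eta(A)$. Then:*

*(a) $Z$ is nonempty.*

*(b) For each $\lambda\in Z$, some unit vector $v\in H$ has $|m(v)-\lambda|_\infty<2\eta+r$ and $\operatorname{sd}_i(v)<r$ for all $i$.*

*(c) For each $\mu\in\operatorname{conv}Z$, some unit vector $w\in H$ has $|m(w)-\mu|_\infty<2\eta+r$.*

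Take $r=\eta=\varepsilon/4$. With $\sigma$ the identity, we obtain [1, Theorem 3.4] and the answer to Mumford's question. With $\sigma$ the quotient map onto the Calkin algebra followed by a faithful unital representation, we obtain [1, Theorem 4.1]. In both cases the convex-hull estimate is coordinatewise, as it must be (Remark 5).

Part (c) uses a choice of phase familiar from proofs of the Toeplitz–Hausdorff theorem. It replaces the mutually orthogonal projections of [1].

**Lemma 4.** *Let $T_1,\dots,T_n$ be any bounded self-adjoint operators. Let $v_0,\dots,v_k$ be unit vectors with $\operatorname{sd}_i(v_l)\le s$ for all $i,l$. If $\alpha_l\ge0$ and $\sum_l\alpha_l=1$, then some unit vector $w$ satisfies*
$$
\Big|m(w)-\sum_l\alpha_l\,m(v_l)\Big|_\infty\le ks .
$$

*Proof.* Use induction on $k$. Put $v=v_k$ and $\alpha=\alpha_k$. If $\alpha=1$, as happens when $k=0$, take $w=v$.

Otherwise, let $u$ be the vector given by the induction hypothesis for the weights $\alpha_l/(1-\alpha)$, $l<k$. Multiply $v$ by a scalar of modulus one so that $\operatorname{Re}\langle v,u\rangle=0$. Then $w=\sqrt{1-\alpha}\,u+\sqrt\alpha\,v$ is a unit vector, and
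$$
m_i(w)-(1-\alpha)m_i(u)-\alpha\, m_i(v)
=2\sqrt{\alpha(1-\alpha)}\,\operatorname{Re}\big\langle (T_i-m_i(v))v,\,u\big\rangle .
$$
The right side has modulus at most $s$. The total error is therefore at most $(k-1)s+s$. $\blacksquare$

*Proof of Theorem 3.* We apply Lemma 2 to a narrower cutoff. Choose an integer $N\ge2n/\eta$ so large that the numbers
$$
h=\frac{\eta}{4N},\qquad s=2\sqrt n\,h
$$
satisfy $(n+1)s\le r$. Put
$$
f(t)=\max(1-|t|/h,\,0),\qquad K=\lceil1/h\rceil,\qquad c=(1-\eta)(2K+1)^{-n}.
$$
Take $\delta$ from Lemma 2 for this $f$ and $c$, with $\rho=h$.

The corners of $\theta$ lie in $h\mathbb Z$, so linear interpolation gives the exact identities
$$
1=\sum_{|k|\le K}f(t-kh)\quad(|t|\le1),\qquad\quad
\theta(t)=\sum_{|k|<4N}\theta(kh)f(t-kh)\quad(t\in\mathbb R).\tag{3}
$$
Each sum has at most $2K+1$ terms, with coefficients in $[0,1]$.

**(a)** Apply the first identity to $A_1,\dots,A_n$ and multiply in that order. This writes the identity operator as a sum of $(2K+1)^n$ products $f_y(A)$, so one of them has norm at least $c$. By Lemma 2 and (1), there is a unit vector $\xi\in H'$ with
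$$
\|(A_i-z_i)\xi\|<2h,\qquad\text{where } z_i=\langle A_i\xi,\xi\rangle\in[-1,1].
$$

We finish with a telescoping estimate, as in [4, §3]. Choose $x\in D$ with $|x-z|_\infty\le\eta/2$, and put $P_i=\theta(A_i-x_i)$. The function $\theta$ is $(4/\eta)$-Lipschitz and $\theta(z_i-x_i)=1$. Hence $|1-\theta(t-x_i)|\le4|t-z_i|/\eta$, and so $\|(1-P_i)\xi\|\le8h/\eta=2/N$. Therefore
$$
\|\xi-\theta_x(A)\xi\|=\Big\|\sum_iP_1\cdots P_{i-1}(1-P_i)\xi\Big\|\le\frac{2n}{N}\le\eta .
$$
Thus $x$ is active for $A$.

**(b)** Let $x$ be an active point for $A$ within $\eta$ of $\lambda$. The second identity in (3) writes $\theta_x(A)$ as a combination of at most $(2K+1)^n$ products $f_y(A)$, with $|y-x|_\infty<\eta$ and coefficients in $[0,1]$. One of these products has norm at least $c$. For that $y$, Lemma 2 gives a unit vector $\xi\in H'$ with $\|(A_i-y_i)\xi\|<2h$ for all $i$.

To return to $H$, use the operator $Q_y=\sum_i(T_i-y_i)^2$, which underlies the quadratic pseudospectrum [6]. We have $\langle\sigma(Q_y)\xi,\xi\rangle<s^2$. Since $\sigma$ is unital and preserves order, the inequality $Q_y\ge s^2$ must fail. So some unit vector $v\in H$ satisfies
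$$
\sum_i\|(T_i-y_i)v\|^2=\langle Q_yv,v\rangle<s^2 .
$$
By (1) and $|y-\lambda|_\infty<2\eta$,
$$
\operatorname{sd}_i(v)<s\ \text{ for all } i,\qquad |m(v)-\lambda|_\infty<2\eta+s.\tag{4}
$$
This proves (b), since $s\le r$.

**(c)** By Carathéodory's theorem, $\mu$ is a convex combination of $n+1$ points of $Z$. Choose a vector satisfying (4) for each point, and apply Lemma 4. The resulting $w$ satisfies
$$
|m(w)-\mu|_\infty<2\eta+s+ns\le2\eta+r.\qquad\blacksquare
$$

**Compact commutators.** The remaining result, [1, Theorem 1.5], needs only Lemma 4. Suppose that $T_1,\dots,T_n$ are bounded self-adjoint operators with compact commutators. Let $\lambda$ lie in the joint spectrum of their commuting images in the Calkin algebra. The image of $Q_\lambda$ is not invertible, so the positive operator $Q_\lambda$ is not invertible either. Hence there are unit vectors $v_k$ with $\langle Q_\lambda v_k,v_k\rangle\to0$. By (1), $m(v_k)\to\lambda$ and $\operatorname{sd}_i(v_k)\to0$. By Lemma 4, every convex combination of such points $\lambda$ is a limit of points $m(w)$ with $\|w\|=1$.

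**Remark 5.** In the arXiv version of [1], the convex-hull estimates in Theorems 3.4 and 4.1 are printed with the Euclidean norm, although their proofs estimate one coordinate at a time. The Euclidean form is false for large $n$.

To see this, let $T=0$, $n\ge64$ and $\eta=\varepsilon/4$. Choose $x\in D$ with all coordinates in $[\eta/2,3\eta/4]$. Then $\theta_x(T)=1$, so $x$ lies in the synthetic spectrum, both in $B(H)$ and in the Calkin algebra. But $m(w)=0$ for every $w$, while $|x|_2\ge\sqrt n\,\eta/2\ge\varepsilon$.

Theorem 3 with $r=\eta=\varepsilon/(4\sqrt n)$ gives a valid Euclidean form. Theorem 1 is unaffected.

## 4. An explicit commutator bound

Replacing (W) by a standard Fourier estimate gives a simple formula for $\delta$.

**Proposition 6.** *Theorem 1 holds with $\delta=\varepsilon^2/(2048\,n^{3/2})$.*

*Proof.* Put $\eta=\varepsilon/4$, so that $\delta=\eta^2/(128\,n^{3/2})$. Let $x$ be an active point within $\eta$ of $\lambda$, and put $S_i=T_i-x_i$. It suffices to find a unit vector $v$ with $\|S_iv\|<3\eta$ for all $i$. If $\eta>2/3$, any unit vector works, because $\|S_i\|\le2$. So assume $\eta\le2/3$. Then $\|\theta_x(T)\|\ge1/3$.

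Smooth the cutoff by setting
$$
h=\frac{\eta}{32n},\qquad b=h^{-1}\mathbf 1_{[-h/2,h/2]},\qquad \varphi=\theta*b .
$$
The function $\theta$ is $(4/\eta)$-Lipschitz, $|t|\theta(t)\le3\eta/4$, and $\int|t|\,b(t)\,dt=h/4$. It follows that
$$
0\le\varphi\le1,\qquad |\varphi-\theta|\le\frac1{32n},\qquad |t|\varphi(t)\le\frac{3\eta}4+\frac h4\le\frac{97\eta}{128}.
$$
By telescoping, $F=\varphi_x(T)$ satisfies $\|F\|\ge\frac13-\frac1{32}=\frac{29}{96}$.

For bounded self-adjoint $A$ and $B$, differentiating $e^{-\mathrm i\tau B}Ae^{\mathrm i\tau B}$ gives $\|[A,e^{\mathrm i\tau B}]\|\le|\tau|\,\|[A,B]\|$. Write $\widehat\varphi(\tau)=\int\varphi(t)e^{-\mathrm i\tau t}\,dt$. Fourier inversion, Cauchy–Schwarz and Plancherel give
$$
\|[S_i,\varphi(S_j)]\|
\le\frac{\delta}{2\pi}\int|\tau\widehat\varphi(\tau)|\,d\tau
=\frac{\delta}{2\pi}\int|\widehat{\theta'}|\,|\widehat b|\,d\tau
\le\delta\,\|\theta'\|_2\|b\|_2
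=\delta\sqrt{\frac8{\eta h}}=\frac{\eta}{8n}.
$$

As in (2), move $S_i$ to the right in $S_iF$ until it meets $\varphi(S_i)$. This yields
$$
\|S_iF\|\le\|S_i\varphi(S_i)\|+\frac\eta8\le\frac{113\eta}{128}<\frac{29\eta}{32}\le3\eta\|F\|.
$$
So some unit vector $u$ satisfies $3\eta\|Fu\|>\max_i\|S_iF\|$. The vector $v=Fu/\|Fu\|$ has the required property. $\blacksquare$
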